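\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Control measures and the Banach--Saks property for vector lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since Talagrand's solution of Maharam's problem it is known that a vector
measure with values in an $F$-space may have no control measure. We show that
the existence of a control is decided by a compactness property of the range.
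A linear map from a vector lattice into an arbitrary $F$-space, bounded on an
order interval, is controlled there by a positive functional if and only if it
maps the interval onto a Banach--Saks set. This also happens if and only if the
image satisfies a convex form of weak compactness, which extends the
Bartle--Dunford--Schwartz theorem to spaces that are not locally convex. We
deduce a converse of the Diestel--Seifert theorem and a characterization of the
spaces $L_0(\mu)$ among uo-complete vector lattices.
\end{abstract}

\section{Introduction}

The subject of this paper is the passage from order to measure. Unbounded order
convergence (uo-convergence) is the lattice form of almost everywhere
convergence, and Azouzi \cite{Az} proved that a vector lattice is uo-complete
exactly when it is universally complete. The model of such a lattice is
$L_0(\mu)$. Some of the deeper results on uo-convergence, such as the theorems
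on Ces\`aro means in \cite{GTX}, are obtained by going back to this model. It
is therefore natural to ask what has to be added to completeness in order to
produce a measure. This is a form of the classical control measure problem.

A countably additive measure with values in a Banach space always has a control
measure, and an operator from $C(K)$ into a Banach space has one if and only if
it is weakly compact. These are results of Bartle, Dunford and Schwartz
\cite{BDS}. Diestel and Seifert \cite{DS} showed further that the range of such
a measure is a Banach--Saks set: each of its sequences has a subsequence with
convergent Ces\`aro means. Without local convexity the duality arguments behind
these theorems are not available. Control measures are known to exist for
measures with values in $L_0(\mu)$ \cite{T81} and in its vector-valued versions
\cite{DT}. Kalton and Roberts \cite{KR} obtained them for uniformly exhaustive
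measures, and hence for measures with compact range. In the other direction,
Talagrand \cite{T08} constructed an exhaustive measure with no control measure,
thereby solving problems of von Neumann and Maharam.

Our main result (Theorem \ref{Main}) says that the Banach--Saks property is
exactly what is needed, in every $F$-space. No rate of convergence is required,
the range space carries no order, and its dual may be trivial. The Ces\`aro
matrix can be replaced by any fixed averaging matrix. Another equivalent
condition is that every sequence has a subsequence whose closed convex tails
meet in a single point. In a Banach space this means relative weak compactness,
so we obtain the Bartle--Dunford--Schwartz theorem without local convexity.
Finally, when there is no control, averaging fails in a uniform way: the image
of the interval contains a sequence whose finite averages stay at a fixed
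distance from each other. To our knowledge these results are new.

The proof combines two tools. The first is a concentrator graph, used to cut
and reassemble a family of sets; this idea is due to Kalton and Roberts
\cite{KR}. The second is concentration of measure, which we apply to averages
of randomly chosen pieces. Together they give two finite families of vectors
whose sums are far apart, although all the vectors have the same type, in a
sense close to that of Krivine and Maurey \cite{KM}. Each of our compactness
conditions attaches a limit to this type, and the two sums would then have to
agree.

Section 2 contains the construction just described, and its outcome is Theorem
\ref{TA}. In Section 3 we prove the main theorem and apply it to vector
measures, to uo-complete vector lattices and to submeasure algebras. That
section ends with two questions which we leave open.

\section{Operators without control.}

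We fix a real vector lattice $X$ and a vector $e\in X_{+}$, and we write $X_{e}$
for the ideal generated by $e$. We also fix an $F$-space $Y$, that is, a
complete metrizable topological vector space. Its topology is given by an
$F$-norm $\Vert\cdot\Vert$, which we choose bounded by $1$ and such that
$\Vert ty\Vert\leq\Vert y\Vert$ for $|t|\leq1$. Finally, $T:X\longrightarrow Y$
is a linear map for which the convex set
\[
C=T[0,e]
\]
is (topologically) bounded. Our references for vector lattices are
\cite{AB03,AB06}. We put
\begin{equation}
\rho(x)=\sup\{\Vert Tu\Vert:|u|\leq|x|\}\quad(x\in X_{e}),\qquad
\omega(t)=\rho(te)\quad(t\geq0). \label{rho}
\end{equation}
The Riesz decomposition property shows that $\rho$ is subadditive. Since
$T[-e,e]=C-C$ is bounded, $\omega(t)\rightarrow0$ as $t\rightarrow0$. Thus
$\rho$ is a Riesz pseudonorm. Note also that
\begin{equation}
\Big\Vert\sum_{k}t_{k}y_{k}\Big\Vert\leq\omega\Big(\sum_{k}|t_{k}|\Big)
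\qquad\text{whenever all }y_{k}\in C. \label{bd}
\end{equation}

\begin{definition}
\emph{The map $T$ is \emph{controlled} if there is a positive linear functional
$\varphi$ on $X_{e}$ such that $Tx_{n}\rightarrow0$ whenever $x_{n}\in[0,e]$
and $\varphi(x_{n})\rightarrow0$. We call $\varphi$ an \emph{exact control} if,
for sequences in $[0,e]$, the conditions $\varphi(x_{n})\rightarrow0$ and
$\rho(x_{n})\rightarrow0$ are equivalent.}
\end{definition}

We first pass to a completion. The completion of $X_{e}/\{\rho=0\}$ with
respect to $\rho$ is a Hausdorff locally solid vector lattice \cite[Chapter
2]{AB03}. Let $E$ be the ideal generated in it by the image of $e$, and let
$\Vert\cdot\Vert_{e}$ be the order unit norm of $E$. Both $\rho$ and $T$ extend
to $E$ by continuity, and we keep the letters $e$, $\rho$ and $T$. The image of
the original interval is dense in the interval $[0,e]$ of $E$, so $T$ maps the
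latter into $\overline{C}$.

Formula (\ref{rho}) remains valid in $E$. Indeed, one inequality follows from
$\Vert Tu\Vert\leq\rho(u)$. For the other, approximate $x\in E$ by an element
$x^{\prime}$ coming from $X_{e}$. If $|u^{\prime}|\leq|x^{\prime}|$, then
$u=(u^{\prime}\wedge|x|)\vee(-|x|)$ satisfies $|u|\leq|x|$ and
$|u-u^{\prime}|\leq|x-x^{\prime}|$.

Call $(s_{n})$ a \textit{James sequence} if there is $\varepsilon>0$ such that
\[
\dist\big(\co\{s_{1},\dots,s_{n}\},\co\{s_{k}:k>n\}\big)\geq\varepsilon
\qquad\text{for all }n.
\]
If $\overline{C}$ contains such a sequence, then so does $C$: choose
$s_{k}^{\prime}\in C$ with $\sum_{k}\Vert s_{k}-s_{k}^{\prime}\Vert
<\varepsilon/2$. We shall use the following theorem of Kalton \cite{K}.
\textit{If a continuous linear map from $c_{0}$ into an $F$-space does not send
the unit vectors to a null sequence, then it is an isomorphism on $c_{0}(M)$
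for some infinite set $M\subset\mathbb{N}$.}

\begin{lemma}
\label{L1}Assume that $C$ contains no James sequence. Then $E$ is order
complete, and $x_{\alpha}\downarrow0$ in $E$ implies
$\rho(x_{\alpha})\rightarrow0$.
\end{lemma}

\begin{proof}
Suppose that some increasing net in $[0,e]\subset E$ is not Cauchy. Then there
are $\eta>0$ and vectors $x_{j}\geq0$ with $\rho(x_{j})>2\eta$ and
$x_{1}+\dots+x_{n}\leq e$ for all $n$. By (\ref{rho}) we can choose
$0\leq u_{j}\leq x_{j}$ with $\Vert Tu_{j}\Vert>\eta$. Since
$\Vert\sum t_{j}Tu_{j}\Vert\leq\omega(\max|t_{j}|)$ for finite sums, the map
$(t_{j})\longmapsto\sum t_{j}Tu_{j}$ extends continuously to $c_{0}$. By
Kalton's theorem we may assume, passing to a subsequence, that it is an
isomorphism onto its image. Put $s_{n}=T(u_{1}+\dots+u_{n})\in\overline{C}$.
The difference between a point of $\co\{s_{k}:k>n\}$ and a point of
$\co\{s_{1},\dots,s_{n}\}$ has coefficient $t_{n+1}=1$. Hence $(s_{n})$ is a
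James sequence, which is impossible.

So every increasing net in $[0,e]$ converges. Its limit is its supremum because
the positive cone is closed. Both assertions follow.
\end{proof}

\begin{lemma}
\label{L2}Assume that $C$ contains no James sequence and that $T$ has no exact
control. Then there is a component $b$ of $e$ in $E$ such that $Tb\neq0$ and
the ideal $E_{b}$ has no non-zero positive order continuous functional.
\end{lemma}

\begin{proof}
Take a maximal family $(\varphi_{i})$ of positive order continuous functionals
on $E$ with $\varphi_{i}(e)=1$ and pairwise disjoint carriers. Let $e_{i}$ be
the component of $e$ in the carrier of $\varphi_{i}$. By Lemma \ref{L1}, $\rho$
tends to zero along every disjoint sequence in $[0,e]$. As $\rho(e_{i})>0$, the
family is at most countable.

Suppose that $\sup e_{i}=e$. Then $\varphi=\sum2^{-i}\varphi_{i}$ is strictly
positive and order continuous, as is $\rho$. If $x_{n}\in[0,e]$ and one of the
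series $\sum\varphi(x_{n})$, $\sum\rho(x_{n})$ converges, it follows that
$\sup_{k\geq n}x_{k}\downarrow0$, so both $\varphi(x_{n})$ and $\rho(x_{n})$
tend to zero. Passing to subsequences, we see that $\varphi$ induces an exact
control, contrary to the hypothesis.

Therefore $a=e-\sup e_{i}$ is not zero. By maximality, $E_{a}$ has no non-zero
positive order continuous functional. Since $\rho(a)>0$, Freudenthal's theorem
gives a component $b$ of $a$ with $Tb\neq0$.
\end{proof}

In Lemmas \ref{L3} and \ref{L5} we keep the hypotheses of Lemma \ref{L2} and
the component $b$ which it provides.

\begin{lemma}
\label{L3}For all $\varepsilon,\delta>0$ there are components
$h_{1},\dots,h_{m}$ of $b$ such that
\[
\rho(b-h_{i})\leq\delta\quad(1\leq i\leq m)\qquad\text{and}\qquad
h_{1}+\dots+h_{m}\leq\varepsilon mb.
\]
\end{lemma}

\begin{proof}
Let $V=\{x\in[0,b]:\rho(b-x)<\delta/2\}$. We claim that $0$ lies in the
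$\Vert\cdot\Vert_{e}$-closure of $\co V$. Otherwise there is a bounded
functional $\psi$ on $E_{b}$ with $\psi\geq1$ on $V$, and we may replace $\psi$
by its positive part. The order continuous component of $\psi$ is zero, and its
value at $b$ is
\[
\inf\big\{\sup\nolimits_{\alpha}\psi(x_{\alpha}):0\leq x_{\alpha}\uparrow
b\big\}
\]
(see \cite[Section 1.4]{AB06}). So there is a net $0\leq x_{\alpha}\uparrow b$
on which $\psi<1$. By Lemma \ref{L1} this net is eventually in $V$, a
contradiction.

Hence there are $x_{1},\dots,x_{m}\in V$, not necessarily distinct, with
$\sum x_{i}\leq\varepsilon mb/2$. The components $h_{i}=P_{(2x_{i}-b)^{+}}b$
satisfy $h_{i}\leq2x_{i}$ and $b-h_{i}\leq2(b-x_{i})$, so they have the
required properties.
\end{proof}

The next lemma is the familiar existence of concentrators. We recall the
probabilistic proof, which goes back to Pinsker \cite{P}.

\begin{lemma}
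\label{L4}Let $K\geq1$ be an integer, $d=K+2$ and
$\varepsilon=3^{-K-2}K^{-2}$. For every $m$ there are permutations
$\pi_{1},\dots,\pi_{d}$ of $\{1,\dots,m\}$ such that
\[
|\pi_{1}(S)\cup\dots\cup\pi_{d}(S)|\geq K|S|\qquad\text{whenever }
|S|\leq\varepsilon m.
\]
\end{lemma}

\begin{proof}
Choose the permutations independently and uniformly. For
$1\leq s\leq\varepsilon m$, the probability that they all map some set of size
$s$ into one set of size $Ks$ is at most
\[
\binom{m}{s}\binom{m}{Ks}\Big(\frac{Ks}{m}\Big)^{ds}\leq
\Big(3^{K+1}K^{2}\frac{s}{m}\Big)^{s}\leq3^{-s}.
\]
The sum of these numbers is less than $1$.
\end{proof}

\begin{lemma}
\label{L5}Let $K\geq1$ be an integer, $d=K+2$ and $\delta>0$. There are a
non-empty finite set $\Gamma$, permutations $\sigma_{1},\dots,\sigma_{2d}$ of
$\Gamma$ and a map $g:\Gamma\longrightarrow[0,b]$ such that, for every
$\gamma\in\Gamma$,
\[
\rho\Big(Kb-\sum_{p=1}^{d}g(\sigma_{p}\gamma)\Big)\leq\delta\qquad
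\text{and}\qquad\sum_{p=d+1}^{2d}g(\sigma_{p}\gamma)\leq b.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L3} with the number $\varepsilon$ of Lemma \ref{L4} and with
$\delta/K$, and take the permutations $\pi_{q}$ corresponding to the resulting
$m$. We regard $\Gamma=\{1,\dots,m\}\times\{1,\dots,d\}$ as the edge set of a
bipartite multigraph, in which $(i,q)$ joins the left vertex $i$ to the right
vertex $\pi_{q}(i)$. Every vertex lies on exactly $d$ edges.

The $h_{i}$ generate a finite Boolean algebra of components of $b$. For each of
its atoms $a$, the set $S_{a}=\{i:a\leq h_{i}\}$ has at most $\varepsilon m$
elements. Apply Hall's marriage theorem to $K$ copies of each vertex of
$S_{a}$. We obtain a set $\Gamma_{a}$ of edges with distinct right ends, which
has exactly $K$ edges at each $i\in S_{a}$ and none at the other left vertices.
Define
\[
g(\gamma)=\sum\{a:\gamma\in\Gamma_{a}\}.
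\]
The sum of $g$ over the edges at the left vertex $i$ is $Kh_{i}$, and its sum
over the edges at a right vertex is at most $b$. Let $\sigma$ permute
cyclically the edges at each left vertex, and let $\sigma^{\prime}$ do the same
at each right vertex. It remains to put $\sigma_{p}=\sigma^{p}$ and
$\sigma_{d+p}=(\sigma^{\prime})^{p}$ for $1\leq p\leq d$.
\end{proof}

Let $\mathcal{L}$ be the set of functions $f:Y\longrightarrow[0,1]$ such that
$|f(u)-f(v)|\leq\Vert u-v\Vert$ for all $u,v$. A \textit{mean} on a set
$D\subset Y$ is a positive linear functional $\tau$ on $\ell_{\infty}(D)$ with
$\tau(1)=1$. We write $\tau(f)$, or $\tau_{y}f(y)$, for the mean of the
restriction of $f$ to $D$. The following theorem is the goal of this section.

\begin{theorem}
\label{TA}Assume that $C$ contains no James sequence and that $T$ has no exact
control. Then there are an integer $d\geq1$, a vector
$z_{0}\in Y\setminus\overline{C}$, a countable set $D\subset C$ and a mean
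$\tau$ on $D$ with the following property. For every finite set
$\mathcal{F}\subset\mathcal{L}$ and every $\delta>0$ there are
$y^{1},\dots,y^{2d}\in D$ such that

\begin{enumerate}
\item[(a)] $|f(y^{p})-\tau(f)|<\delta$ for all $f\in\mathcal{F}$ and
$1\leq p\leq2d$;

\item[(b)] $\Vert y^{1}+\dots+y^{d}-z_{0}\Vert<\delta$ and
$\dist(y^{d+1}+\dots+y^{2d},C)<\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Tb\neq0$ and $\overline{C}$ is bounded, there is an integer $K\geq1$
with $z_{0}=KTb\notin\overline{C}$. Let $d=K+2$. For each integer $L\geq1$
apply Lemma \ref{L5} with $L^{-2}$ in place of $\delta$. Let
$\gamma_{1},\dots,\gamma_{L}$ be independent and uniformly distributed in the
resulting set $\Gamma$, and put
\[
x_{L}^{p}=\frac{1}{L}\sum_{l=1}^{L}g(\sigma_{p}\gamma_{l}),\qquad1\leq p\leq2d.
\]
As the $\sigma_{p}$ are permutations, these $2d$ random elements of $[0,b]$
have the same distribution. For every outcome we have
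\[
\rho\Big(Kb-\sum_{p\leq d}x_{L}^{p}\Big)\leq\frac{1}{L}\qquad\text{and}\qquad
\sum_{p>d}x_{L}^{p}\leq b.
\]
To each of the finitely many values $x$ of $x_{L}^{1}$ assign a point
$R_{L}(x)\in C$ with $\Vert R_{L}(x)-Tx\Vert\leq1/L$, and put
$\xi_{L}^{p}=R_{L}(x_{L}^{p})$. These random vectors are again equally
distributed. They satisfy (b) for every outcome as soon as $(d+1)/L<\delta$.
Let $D$ be the set of all their values, as $L$ varies. Fix a free ultrafilter
$\mathcal{U}$ on $\mathbb{N}$ and define
\[
\tau(f)=\lim_{L\rightarrow\mathcal{U}}\mathbb{E}f(\xi_{L}^{1}).
\]

We show next that $f(\xi_{L}^{p})$ is concentrated around its expectation. For
$f\in\mathcal{L}$ and $t>0$ let
\[
\widetilde{f}(x)=\inf\big\{f(Tx^{\prime})+t^{-1}\Vert x-x^{\prime}\Vert
_{e}:x^{\prime}\in E\big\},\qquad x\in E.
\]
Considering separately the cases $\Vert x-x^{\prime}\Vert_{e}\leq t$ and
$\Vert x-x^{\prime}\Vert_{e}>t$, we get
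\[
f(Tx)-\omega(t)\leq\widetilde{f}(x)\leq f(Tx).
\]
Moreover, $\widetilde{f}$ is $t^{-1}$-Lipschitz for $\Vert\cdot\Vert_{e}$. So a
change of a single $\gamma_{l}$ changes $\widetilde{f}(x_{L}^{p})$ by at most
$1/(tL)$. The martingale differences of this random variable with respect to
$\gamma_{1},\dots,\gamma_{L}$ are therefore bounded by $1/(tL)$, and its
variance is at most $1/(t^{2}L)$. With $t=L^{-1/4}$ we obtain
\[
\mathbb{E}\big|f(\xi_{L}^{p})-\mathbb{E}f(\xi_{L}^{1})\big|\leq
L^{-1/4}+2\omega(L^{-1/4})+2L^{-1},
\]
which tends to zero.

Now let $\mathcal{F}$ and $\delta$ be given. There are arbitrarily large $L$
such that $|\mathbb{E}f(\xi_{L}^{1})-\tau(f)|<\delta/2$ for all
$f\in\mathcal{F}$. If such an $L$ is large enough, Markov's inequality gives an
outcome for which the vectors $y^{p}=\xi_{L}^{p}$ satisfy (a), and (b) holds as
well.
\end{proof}

\section{Control and the Banach--Saks property.}

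We keep the notation $X$, $e$, $Y$, $T$ and $C$ of Section 2. A subset of $Y$
is a \textit{Banach--Saks set} if each of its sequences has a subsequence whose
Ces\`aro means converge in $Y$. An \textit{averaging matrix} is a matrix
$W=(w_{nk})$ with non-negative entries whose rows have sum $1$ and whose
columns tend to $0$. A sequence $(y_{k})$ in $C$ is \textit{$W$-summable} if
$\sum_{k}w_{nk}y_{k}$ has a limit as $n\rightarrow\infty$; the series converge
by (\ref{bd}).

The \textit{core} of a sequence $(y_{k})$ is the set
\[
\bigcap_{n=1}^{\infty}\overline{\co}\{y_{k}:k\geq n\}.
\]
We say that $(u_{n})$ consists of \textit{forward convex combinations} of
$(y_{k})$ if $u_{n}\in\co\{y_{k}:k\geq n\}$ for all $n$. In that case the core
of $(u_{n})$ is contained in the core of $(y_{k})$. Convergence need not pass
from $(y_{k})$ to $(u_{n})$, but it does when it is fast:
\begin{equation}
\sum_{k}\Vert y_{k}-z\Vert<\infty\quad\Longrightarrow\quad u_{n}\rightarrow z.
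\label{fast}
\end{equation}

Finally, $(y_{k})$ has \textit{separated averages} if there is $\varepsilon>0$
such that, for every $n$, we have $\Vert u-v\Vert\geq\varepsilon$ whenever
$u\in\co\{y_{1},\dots,y_{n}\}$ and $v$ is a convex combination of at most $n$
of the vectors $y_{k}$ with $k>n$. Every James sequence has separated averages.
Conditions of this kind were used by Beauzamy \cite{B} to describe the
Banach--Saks property in Banach spaces.

\subsection{The main result}

The closest earlier result is the following theorem of Kalton and Roberts
\cite{KR}.

\begin{proposition}
A vector measure with compact range in an $F$-space has a control measure.
\end{proposition}

Compactness is far from necessary, as the measure $A\longmapsto1_{A}$ with
values in $L_{2}[0,1]$ shows. In the theorem below, relative compactness is the
special case of condition 3) in which $W$ is the identity matrix.

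\begin{theorem}
\label{Main}Let $X$ be a vector lattice, $e\in X_{+}$, and let $T$ be a linear
map from $X$ into an $F$-space such that $C=T[0,e]$ is bounded. The following
are equivalent.

\begin{enumerate}
\item $T$ is controlled.

\item $C$ is a Banach--Saks set.

\item There is an averaging matrix $W$ such that every sequence in $C$ has a
$W$-summable subsequence.

\item Every sequence in $C$ has a subsequence whose core is a single point.

\item $C$ contains no sequence with separated averages.
\end{enumerate}

If these conditions hold, then $T$ has an exact control.
\end{theorem}

\begin{proof}
Clearly 2) implies 3), and an exact control is a control. The four steps below
therefore prove everything.

\medskip\textit{Step 1.} 1) implies 2) and 4).

Let $\varphi$ be a control. Then $T$ is uniformly continuous on $[0,e]$ for the
seminorm $\varphi(|\cdot|)$. By Kakutani's representation theorem there are a
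finite measure $\mu$ and a lattice homomorphism
$J:X_{e}\longrightarrow L_{1}(\mu)$ with $Je=1$ and
$\Vert Jx\Vert_{1}=\varphi(|x|)$. Let $x_{k}\in[0,e]$. Passing to a
subsequence, we may assume that $(Jx_{k})$ converges weakly in $L_{2}(\mu)$ to
some $h$, and that its Ces\`aro means converge to $h$ in norm. By uniform
continuity there is $z\in Y$ such that $Tu_{n}\rightarrow z$ whenever
$u_{n}\in[0,e]$ and $\Vert Ju_{n}-h\Vert_{1}\rightarrow0$. This proves 2). By
Mazur's theorem it also shows that $z$ belongs to the core of $(Tx_{k})$.

Let $z^{\prime}$ be any point of this core. Choose forward convex combinations
$u_{n}$ of $(x_{k})$ with $\sum\Vert Tu_{n}-z^{\prime}\Vert<\infty$. As
$Ju_{n}\rightarrow h$ weakly, there are forward convex combinations
$u_{n}^{\prime}$ of $(u_{n})$ with $Ju_{n}^{\prime}\rightarrow h$ in norm. Then
$Tu_{n}^{\prime}\rightarrow z$, while $Tu_{n}^{\prime}\rightarrow z^{\prime}$
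by (\ref{fast}). So $z^{\prime}=z$, which proves 4).

\medskip\textit{Step 2.} 3) implies 5).

Suppose that $(y_{k})$ is a sequence in $C$ with separated averages, with
constant $\varepsilon$. Choose integers $q_{n}<r_{n}$ such that
$q_{n}\rightarrow\infty$ and
\[
\theta_{n}=\sum_{q_{n}<k\leq r_{n}}w_{nk}\longrightarrow1.
\]
Since $(q_{n})$ takes each value finitely often, there is a subsequence
$(y_{m_{k}})$ with $m_{q_{n}+1}>r_{n}$ for all $n$. Further subsequences keep
this property, so we may assume that $(y_{m_{k}})$ is $W$-summable. By
(\ref{bd}), the vectors
\[
v_{n}=\theta_{n}^{-1}\sum_{q_{n}<k\leq r_{n}}w_{nk}y_{m_{k}},
\]
which are defined for large $n$, then converge. But $v_{n}$ is a convex
combination of at most $r_{n}$ terms with indices greater than $r_{n}$. For
fixed $j$ and all large $n$ we have $v_{j}\in\co\{y_{1},\dots,y_{r_{n}}\}$, and
hence $\Vert v_{j}-v_{n}\Vert\geq\varepsilon$. This is a contradiction.

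\medskip\textit{Step 3.} 5) implies that $T$ has an exact control.

Assume that it has none. By 5), $C$ contains no James sequence, so Theorem
\ref{TA} gives $d$, $z_{0}$, $D$ and $\tau$. For finite sequences
$w=(w_{1},\dots,w_{r})$ in $[0,1]$ define functions $f_{w}$ on $Y$ by
\[
f_{\emptyset}(u)=\Vert u\Vert,\qquad
f_{(w_{1},\dots,w_{r})}(u)=\tau_{y}\,f_{(w_{2},\dots,w_{r})}(u+w_{1}y).
\]
By induction $f_{w}\in\mathcal{L}$, and so $y\longmapsto f_{w}(u+ty)$ belongs
to $\mathcal{L}$ for all $u\in Y$ and $t\in[0,1]$. Put
$\beta=\dist(z_{0},C)/(2d)>0$. We claim that
\begin{equation}
f_{w}(u)\geq\beta\qquad\text{whenever }u\in Y\text{ and }
w_{1}+\dots+w_{r}=1. \label{low}
\end{equation}

Fix $\delta>0$. For $i=1,\dots,r$ in turn, choose
$y_{i}^{1},\dots,y_{i}^{2d}$ by Theorem \ref{TA}, applied to the $2d$ functions
\[
y\longmapsto f_{(w_{i+1},\dots,w_{r})}\Big(u+\sum_{j<i}w_{j}y_{j}^{p}
+w_{i}y\Big),\qquad1\leq p\leq2d.
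\]
Put $v^{p}=\sum_{i}w_{i}y_{i}^{p}$. Using (a) once for each $i$, we get
$\Vert u+v^{p}\Vert\leq f_{w}(u)+r\delta$ for every $p$. The vector $u$ cancels
in the difference of the two sums, so
\[
\Big\Vert\sum_{p\leq d}v^{p}-\sum_{p>d}v^{p}\Big\Vert\leq
2d\,(f_{w}(u)+r\delta).
\]
By (b), the first sum is within $r\delta$ of $z_{0}$. The second is within
$r\delta$ of $C$, because $C$ is convex. Letting $\delta\rightarrow0$ we obtain
(\ref{low}).

We now choose $y_{1},y_{2},\dots$ in $D$ successively, so that
\begin{equation}
\big|f_{w}(u+ty_{k})-f_{(t,w)}(u)\big|<2^{-k-1}\beta\label{seq}
\end{equation}
for all $t\in[0,1]$, all $w$ of length at most $k$, and all
$u=\sum_{j<k}a_{j}y_{j}$ with $|a_{j}|\leq1$. This is possible by (a). Indeed,
the parameters $(t,w,u)$ range over a compact set, and by (\ref{bd}) the
function $y\longmapsto f_{w}(u+ty)$ depends continuously on them for the
uniform norm on $D$. Hence it suffices to deal with finitely many functions.

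Let $u\in\co\{y_{1},\dots,y_{n}\}$, let $n<k_{1}<\dots<k_{r}$ with $r\leq n$,
and let $w_{1},\dots,w_{r}\geq0$ have sum $1$. Applying (\ref{seq}) for
$k=k_{1},\dots,k_{r}$ and then (\ref{low}), we find
\[
\Big\Vert\sum_{i=1}^{r}w_{i}y_{k_{i}}-u\Big\Vert\geq
f_{w}(-u)-\frac{\beta}{2}\geq\frac{\beta}{2}.
\]
So $(y_{k})$ has separated averages, which contradicts 5).

\medskip\textit{Step 4.} 4) implies that $T$ has an exact control.

By 4), every sequence in $C$ has a non-empty core. The core of a James sequence
is empty, since a point of it would be close to $\co\{s_{1},\dots,s_{n}\}$ for
some $n$ and also to $\co\{s_{k}:k>n\}$. So, if $T$ has no exact control,
Theorem \ref{TA} again gives $d$, $z_{0}$, $D$ and $\tau$.

Let $Z$ be a countable dense subset of $\overline{\co}\,D$. For $z\in Z$,
finite sets $s\subset Y$ and countable ordinals $\alpha$, define
\[
F_{0}(z,s)=\dist(z,\co s),\qquad
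F_{\alpha+1}(z,s)=\tau_{y}\,F_{\alpha}(z,s\cup\{y\}),
\]
with $F_{0}(z,\emptyset)=1$, and take infima at limit ordinals. By induction,
all the functions $y\longmapsto F_{\alpha}(z,s\cup\{y\})$ belong to
$\mathcal{L}$. We have $F_{1}\leq F_{0}$ and the recursion is monotone, so
$F_{\alpha}$ decreases with $\alpha$. From now on $s$ denotes a finite subset
of $D$. There are only countably many pairs $(z,s)$, so there is a countable
ordinal $\kappa$ with $F_{\kappa+1}(z,s)=F_{\kappa}(z,s)$ for all of them.

Theorem \ref{TA} now gives sequences $(y_{k}^{p})_{k}$ in $D$, for
$1\leq p\leq2d$, whose $k$-th terms satisfy (b) with $\delta=2^{-k}$ and such
that
\begin{equation}
\lim_{k}F_{\alpha}(z,s\cup\{y_{k}^{p}\})=F_{\alpha+1}(z,s)\qquad
\text{for all }\alpha\leq\kappa,\ z,\ s,\ p. \label{val}
\end{equation}
These properties pass to common subsequences. By 4) we may thus assume that the
core of $(y_{k}^{p})_{k}$ is a single point $z_{p}$ for every $p$. Since cores
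of sequences in $C$ are non-empty, every subsequence of $(y_{k}^{p})_{k}$, and
more generally every sequence of forward convex combinations of it, also has
core $\{z_{p}\}$.

We show that the points $z_{p}$ coincide. First, for all $n$ and
$\alpha\leq\kappa$,
\begin{equation}
\dist\big(z,\co(s\cup\{y_{k}^{p}:k\geq n\})\big)\leq F_{\alpha}(z,s).
\label{up}
\end{equation}
This is clear for $\alpha=0$ and passes to limit ordinals. The left side does
not change if $s$ is replaced by $s\cup\{y_{k}^{p}\}$ with $k\geq n$, so the
successor step follows from (\ref{val}).

Next fix $z\in Z$ and $\varepsilon>0$. By (\ref{val}) with $\alpha=\kappa$, we
can choose term by term a subsequence of $(y_{k}^{1})$ all of whose initial
segments $s$ satisfy $F_{\kappa}(z,s)>F_{\kappa}(z,\emptyset)-\varepsilon$. As
$F_{0}\geq F_{\kappa}$, the closed convex hull of this subsequence is at
distance at least $F_{\kappa}(z,\emptyset)-\varepsilon$ from $z$. This hull
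contains $z_{1}$, and therefore
$F_{\kappa}(z,\emptyset)\leq\Vert z-z_{1}\Vert$. Together with (\ref{up}) this
gives
\[
\dist\big(z,\co\{y_{k}^{p}:k\geq n\}\big)\leq\Vert z-z_{1}\Vert\qquad
\text{for all }z\in Z.
\]
Letting $z\rightarrow z_{1}$, we see that $z_{1}$ lies in the core of
$(y_{k}^{p})_{k}$. Thus $z_{p}=z_{1}$ for all $p\geq1$.

Choose forward convex combinations of the first sequence whose distances to
$z_{1}$ are summable, and apply the same coefficients to the other sequences.
Do the same with the second of the new sequences, and so on. By (\ref{fast}),
after $2d$ steps we have forward convex combinations $u_{n}^{p}$ of
$(y_{k}^{p})_{k}$, with coefficients independent of $p$, such that
$u_{n}^{p}\rightarrow z_{1}$ for every $p$. The errors in (b) are summable and
$C$ is convex, so
\[
\sum_{p\leq d}u_{n}^{p}\longrightarrow z_{0}\qquad\text{and}\qquad
\dist\Big(\sum_{p>d}u_{n}^{p},C\Big)\longrightarrow0.
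\]
Hence $z_{0}=dz_{1}\in\overline{C}$. This contradiction ends the proof.
\end{proof}

\subsection{Some applications}

For $X=C(K)$ and $e=1$, Theorem \ref{Main} applies to every continuous linear
map from $C(K)$ into an $F$-space, and a control is a Radon measure on $K$. If
$Y$ is a Banach space, condition 4) means that $T$ is weakly compact, by the
theorems of Mazur and \v{S}mulian. The equivalence of 1) and 4) is then the
theorem of Bartle, Dunford and Schwartz.

We turn to vector measures. Let $\mathbf{m}:\mathcal{A}\longrightarrow Y$ be
finitely additive on an algebra of sets. A \textit{control measure} for
$\mathbf{m}$ is a finitely additive
$\lambda:\mathcal{A}\longrightarrow[0,\infty)$ such that
$\lambda(A_{n})\rightarrow0$ implies $\mathbf{m}(A_{n})\rightarrow0$. The next
result is the converse of the Diestel--Seifert theorem. The Ramsey argument in
its proof is of the kind used by Erd\H{o}s and Magidor \cite{EM}.

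\begin{theorem}
\label{TB}Let $\mathbf{m}$ be a finitely additive measure with values in an
$F$-space, and assume that the convex hull of its range is bounded. Then
$\mathbf{m}$ has a control measure if and only if its range is a Banach--Saks
set. If $\mathbf{m}$ is countably additive on a $\sigma$-algebra, the control
measure can then be chosen countably additive.
\end{theorem}

\begin{proof}
Let $X$ be the lattice of $\mathcal{A}$-simple functions, $e=1$ and
$Tx=\int x\,d\mathbf{m}$. Then $C$ is the convex hull of the range. For each
$q$, every $x\in[0,e]$ can be written as
\begin{equation}
x=\sum_{i=1}^{q}2^{-i}1_{A_{i}}+x^{\prime},\qquad A_{i}\in\mathcal{A},\quad
0\leq x^{\prime}\leq2^{-q}e. \label{dy}
\end{equation}
Hence $\Vert Tx\Vert\leq\sum_{i\leq q}\Vert\mathbf{m}(A_{i})\Vert
+\omega(2^{-q})$. If $\lambda$ is a control measure, then
$\lambda(A_{i})\leq2^{i}\int x\,d\lambda$, so $T$ is controlled and the range
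is a Banach--Saks set by Theorem \ref{Main}.

Conversely, assume that the range is a Banach--Saks set. We claim that every
sequence in it has a subsequence $(y_{k})$ such that, for some $z$,
\begin{equation}
\lim_{N\rightarrow\infty}\ \limsup_{k_{1}\rightarrow\infty}\
\sup_{k_{1}<k_{2}<\dots<k_{N}}\Big\Vert\frac{1}{N}\sum_{j=1}^{N}y_{k_{j}}
-z\Big\Vert=0. \label{em}
\end{equation}
Let $(z_{i})$ be dense in the closed span of the sequence. By Ramsey's theorem
and a diagonal argument we find a subsequence $(y_{k})$ and numbers
$\ell_{N,i}$ such that $\Vert N^{-1}\sum_{j}y_{k_{j}}-z_{i}\Vert$ is within
$1/N$ of $\ell_{N,i}$ whenever $i\leq N<k_{1}<\dots<k_{N}$. This property
passes to further subsequences, so we may also assume that the Ces\`aro means
of $(y_{k})$ converge to some $z$. Then
$N^{-1}(y_{N+1}+\dots+y_{2N})\rightarrow z$, and so
$\ell_{N,i}\rightarrow\Vert z-z_{i}\Vert$ for each $i$. Taking $z_{i}$ close to
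$z$ proves (\ref{em}).

Now let $x_{k}\in[0,e]$ and $\varepsilon>0$. Choose $q$ with
$\omega(2^{-q})<\varepsilon/4$, expand each $x_{k}$ as in (\ref{dy}) with sets
$A_{k,i}$, and apply the claim successively to the $q$ sequences
$(\mathbf{m}(A_{k,i}))_{k}$. We get a subsequence of $(Tx_{k})$ and an integer
$N$ such that all averages of $N$ sufficiently late terms are at distance less
than $\varepsilon/2$ from one vector. Thus $(Tx_{k})$ does not have separated
averages with constant $\varepsilon$. By Theorem \ref{Main}, $T$ has an exact
control $\varphi$, and $\lambda(A)=\varphi(1_{A})$ is a control measure.

Finally, let $\mathbf{m}$ be countably additive on a $\sigma$-algebra and let
$A_{n}\downarrow\emptyset$. Then
$\sup_{B\subset A_{n}}\Vert\mathbf{m}(B)\Vert\rightarrow0$, for otherwise there
would be a disjoint sequence along which $\mathbf{m}$ does not tend to zero. By
(\ref{dy}) it follows that $\rho(1_{A_{n}})\rightarrow0$, and so
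$\lambda(A_{n})\rightarrow0$.
\end{proof}

In a quasi-Banach space, (\ref{dy}) and the Aoki--Rolewicz theorem show that a
bounded range has a bounded convex hull. So we get the following.

\begin{corollary}
If the unit ball of a quasi-Banach space $Y$ is a Banach--Saks set, then every
bounded finitely additive measure with values in $Y$ has a control measure.
\end{corollary}

We can now answer the question raised at the beginning of the paper. Observe
that the map in 2) below is only required to be linear; it need not be
positive, and its range space need not be ordered.

\begin{theorem}
\label{TC}For an Archimedean vector lattice $X$ the following are equivalent.

\begin{enumerate}
\item $X$ is lattice isomorphic to $L_{0}(\mu)$ for a finite measure $\mu$.

\item $X$ is uo-complete, and there is an injective linear map from $X$ into an
$F$-space which takes uo-null sequences to null sequences and order intervals
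to Banach--Saks sets.
\end{enumerate}

In 2), the Banach--Saks property can be replaced by any of the conditions 3),
4), 5) of Theorem \ref{Main}.
\end{theorem}

\begin{proof}
The space $L_{0}(\mu)$ is universally complete, hence uo-complete by
\cite{Az}. It is an $F$-space for convergence in measure, and its uo-null
sequences converge to zero almost everywhere. On an interval $[0,x]$ the
identity map is controlled by $u\longmapsto\int u(1+x)^{-1}d\mu$. So 2) follows
from Theorem \ref{Main}.

Conversely, let $T$ be a map as in 2). By \cite{Az}, $X$ is universally
complete, and in particular it has a weak unit $e$. If $x_{n}\in[0,e]$ and
$t_{n}\rightarrow0$, then $(t_{n}x_{n})$ is uo-null, so $T[0,e]$ is bounded.
Theorem \ref{Main} gives an exact control $\varphi$. It is strictly positive
because $T$ is injective. If $x_{n}\downarrow0$ in $[0,e]$, then every sequence
with $|u_{n}|\leq x_{n}$ is uo-null. Hence $\rho(x_{n})\rightarrow0$, and so
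$\varphi(x_{n})\rightarrow0$. Thus $\varphi$ is a strictly positive countably
additive measure on the complete Boolean algebra of components of $e$. By the
Loomis--Sikorski theorem, this algebra is the measure algebra of a finite
measure $\mu$. A universally complete vector lattice is determined by its
Boolean algebra of bands \cite[Chapter 7]{AB03}, so $X$ is isomorphic to
$L_{0}(\mu)$.
\end{proof}

A \textit{submeasure algebra} is a $\sigma$-complete Boolean algebra
$\mathcal{B}$ with a strictly positive submeasure $\nu$ such that
$a_{n}\downarrow0$ implies $\nu(a_{n})\rightarrow0$. We view $\mathcal{B}$ as
the algebra of clopen subsets of its Stone space. Let $L_{0}(\nu)$ be the
completion of the simple functions for the $F$-norm
$\inf\{t>0:\nu(|x|>t)\leq t\}$.

\begin{corollary}
\label{Sub}A submeasure algebra $(\mathcal{B},\nu)$ is a measure algebra if and
only if $\{1_{a}:a\in\mathcal{B}\}$ is a Banach--Saks subset of $L_{0}(\nu)$.
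If it is not a measure algebra, the interval $[0,1]$ of $L_{0}(\nu)$ contains a
sequence with separated averages.
\end{corollary}

\begin{proof}
Let $T$ be the inclusion of the simple functions, so that $\rho$ is the
$F$-norm itself. If the indicators form a Banach--Saks set, or if $[0,1]$
contains no sequence with separated averages, then $T$ has an exact control by
Theorem \ref{Main} and the proof of Theorem \ref{TB}. An exact control is
strictly positive and countably additive on $\mathcal{B}$. Conversely, a
strictly positive countably additive measure on $\mathcal{B}$ is a control
measure for $a\longmapsto1_{a}$, by the Borel--Cantelli argument, and Theorem
\ref{TB} applies.
\end{proof}

\begin{example}
Talagrand \cite[Theorem 1.2]{T08} constructed a submeasure algebra which is not
a measure algebra. For this algebra, $a\longmapsto1_{a}$ is a countably
additive measure with values in the $F$-space $L_{0}(\nu)$, and the convex hull
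of its range is bounded. By Corollary \ref{Sub}, the range is not a
Banach--Saks set. So the Diestel--Seifert theorem does not extend to
$F$-spaces.
\end{example}

\subsection{Convex compactness}

Condition 4) of Theorem \ref{Main} asks for both the existence and the
uniqueness of a limit of forward convex combinations. In a Banach space,
existence alone already gives weak compactness. In general it excludes James
sequences, and so it gives the order continuity of Lemma \ref{L1}. We do not
know whether it gives more.

\begin{problem}
Suppose that every sequence in $C$ has a non-empty core. Must $T$ be controlled?
\end{problem}

Theorem \ref{Main} gives a positive answer when the convex combinations are
prescribed by a fixed matrix, and also when their lengths are bounded in terms
of their positions as in 5). Our argument does not cover arbitrary coefficients
which depend on the terms of the sequence.

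The boundedness of the convex hull was used in the concentration estimate of
Theorem \ref{TA}. The theorem of Kalton and Roberts on compact ranges has no
such hypothesis, which suggests a second question.

\begin{problem}
Does every measure with values in an $F$-space and with Banach--Saks range have
a control measure, even if the convex hull of its range is unbounded?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB03} C. D. Aliprantis and O. Burkinshaw, \textit{Locally Solid Riesz
Spaces with Applications to Economics}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{AB06} C. D. Aliprantis and O. Burkinshaw, \textit{Positive Operators},
Springer, 2006.

\bibitem{Az} Y. Azouzi, Completeness for vector lattices, \textit{J. Math.
Anal. Appl.} 472 (2019), 216--230.

\bibitem{BDS} R. G. Bartle, N. Dunford and J. Schwartz, Weak compactness and
vector measures, \textit{Canad. J. Math.} 7 (1955), 289--305.

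\bibitem{B} B. Beauzamy, Banach--Saks properties and spreading models,
\textit{Math. Scand.} 44 (1979), 357--384.

\bibitem{DS} J. Diestel and C. J. Seifert, An averaging property of the range
of a vector measure, \textit{Bull. Amer. Math. Soc.} 82 (1976), 907--909.

\bibitem{DT} L. Drewnowski and A. Reggiolli Teixeira, Control measures for
Bochner $L_{0}$-valued vector measures, arXiv:2603.19392 (2026).

\bibitem{EM} P. Erd\H{o}s and M. Magidor, A note on regular methods of
summability and the Banach--Saks property, \textit{Proc. Amer. Math. Soc.} 59
(1976), 232--234.

\bibitem{GTX} N. Gao, V. G. Troitsky and F. Xanthos, Uo-convergence and its
applications to Ces\`aro means in Banach lattices, \textit{Israel J. Math.} 220
(2017), 649--689.

\bibitem{K} N. J. Kalton, Exhaustive operators and vector measures,
\textit{Proc. Edinburgh Math. Soc.} 19 (1975), 291--300.

\bibitem{KR} N. J. Kalton and J. W. Roberts, Uniformly exhaustive submeasures
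and nearly additive set functions, \textit{Trans. Amer. Math. Soc.} 278 (1983),
803--816.

\bibitem{KM} J.-L. Krivine and B. Maurey, Espaces de Banach stables,
\textit{Israel J. Math.} 39 (1981), 273--295.

\bibitem{P} M. S. Pinsker, On the complexity of a concentrator,
\textit{Proceedings of the 7th International Teletraffic Congress}, Stockholm,
1973.

\bibitem{T81} M. Talagrand, Les mesures vectorielles \`a valeurs dans $L^{0}$
sont born\'ees, \textit{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 445--452.

\bibitem{T08} M. Talagrand, Maharam's problem, \textit{Ann. of Math.} 168
(2008), 981--1009.

\end{thebibliography}

\end{document}
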